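\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tl}{t_{\mathrm{L}}}
\newcommand{\thit}{t_{\mathrm{H}}}
\newcommand{\taver}{t_{\mathrm{ave}}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{\bf A short proof that mixing times are\\ hitting times of large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres and Sousi, and independently Oliveira, proved that the lazy version of a
finite reversible Markov chain mixes in a time comparable to the largest
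expected hitting time of a large set. We give a short proof of this theorem
with explicit constants. It rests on the strong Markov property and the
inequality $\lambda^t(1-\lambda)\leq 1/(t+1)$ for $\lambda\in[0,1]$, and needs
no stationary stopping rule, maximal inequality or bound on the spectral gap.
The method also covers sets of measure $1/2$ and the chain averaged over two
consecutive times.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J10.
\end{abstract}

\section{Introduction}

A Markov chain that is close to equilibrium has had a good chance to visit any
given large set. For lazy reversible chains there is a converse: hitting all
large sets quickly forces fast mixing. The purpose of this note is to prove
this converse directly.

Throughout, $(X_t)_{t\geq 0}$ is an irreducible chain on a finite set $S$,
with transition matrix $P$ and stationary distribution $\pi$. It is reversible
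if $\pi(x)P(x,y)=\pi(y)P(y,x)$ for all $x,y$. Its lazy version has matrix
$P_L=(I+P)/2$, and we put
\[
d_L(t)=\max_x\|P_L^t(x,\cdot)-\pi\|_{\TV}
\quad\text{and}\quad
\tl=\min\{t\geq 0: d_L(t)\leq 1/4\},
\]
where $\|\mu-\nu\|_{\TV}=\max_{B\subseteq S}(\mu(B)-\nu(B))$. With
$\tau_A=\min\{t\geq 0:X_t\in A\}$, the hitting parameter is
\[
\thit(\alpha)=\max_{x,\,A:\,\pi(A)\geq\alpha}\E_x[\tau_A].
\]
The following is \cite[Theorem~1.1]{PS} with explicit constants.

\begin{theorem}\label{thm:main}
If $0<\alpha<1/2$, then every reversible chain satisfies
\[
\alpha\,\thit(\alpha)\;\leq\;\tl\;\leq\;\frac{288}{1-2\alpha}\,\thit(\alpha).
\]
\end{theorem}

The upper bound is the substantial half, and we prove it in two steps. For any
chain, a function with values in $[0,1]$ that is almost invariant \emph{on
average} becomes almost constant \emph{everywhere} after a time of order
$\thit(\alpha)$ (Proposition~\ref{prop:key}). For a reversible chain, the
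function $P_L^t(\cdot,B)$ is invariant on average up to an error $1/(t+1)$
(Lemma~\ref{lem:spectral}). The whole proof is in Sections~\ref{sec:prel}
and~\ref{sec:hitting}, and it quotes nothing from the papers discussed below.

\begin{remark}
The theorem refines a result of Aldous~\cite{Aldous}, in which all sets appear,
weighted by their measure. Peres and Sousi~\cite{PS} and
Oliveira~\cite{Oliveira}, the latter in continuous time, both construct a
stopping time at which the chain is exactly stationary. They then pass to
deterministic times by an $L^2$ computation going back to~\cite{Aldous}.
The shortest earlier proof known to us comes from Basu, Hermon and
Peres~\cite{BHP}. They combine Starr's maximal inequality~\cite{Starr} with
exponential decay in $L^2$ to bound $\tl$ by a hitting time plus a multiple of
the relaxation time. One then bounds the relaxation time by hitting times in a
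separate step (see for instance \cite[Section~1]{Hermon}).
\end{remark}

\begin{remark}
The idea of stopping the chain in a set on which $P_L^s(\cdot,B)$ is controlled
for many $s$ at once (Lemma~\ref{lem:markov}) is taken from~\cite{BHP}.
Lemma~\ref{lem:spectral} is a standard estimate. Hermon and Peres~\cite{HP}
controlled time shifts by summing increments in time, which they bounded with
Stein's maximal inequality~\cite{Stein}. Our lower bound condenses the argument
of \cite[Section~8]{PS}. To our knowledge the new step is
Proposition~\ref{prop:key}. It compares two starting points with each other
rather than with $\pi$, which removes the spectral gap from the proof. It also
involves only a finite window of times, so the triangle inequality replaces the
maximal inequalities.
\end{remark}

The same approach gives two related results: the case $\alpha=1/2$, first
obtained by Griffiths, Kang, Oliveira and Patel~\cite{GKOP}, and the theorem on
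averaging in \cite[Theorem~1.4]{PS}. Let
\[
\taver=\min\Big\{t\geq 0:\ \max_x\Big\|\tfrac12\big(P^t(x,\cdot)+P^{t+1}(x,\cdot)\big)-\pi\Big\|_{\TV}\leq\tfrac14\Big\}.
\]

\begin{theorem}\label{thm:further}
Every reversible chain with at least two states satisfies
\[
\tfrac12\,\thit(1/2)\leq\tl\leq 2112\,\thit(1/2)
\quad\text{and}\quad
\tfrac14\,\thit(1/2)\leq\taver+1\leq 1057\,\thit(1/2).
\]
\end{theorem}

Since $\thit(1/2)\leq\thit(\alpha)$, the upper constant in
Theorem~\ref{thm:main} can thus be taken independent of $\alpha$. The term $+1$
is needed: the chain that alternates between two states has $\taver=0$ and
$\tl=1$. We prove Theorem~\ref{thm:further} in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prel}

For $f:S\to\mathbb{R}$ we write $\pi(f)=\sum_y\pi(y)f(y)$ and
$\|f\|_p=\pi(|f|^p)^{1/p}$. The letter $K$ denotes an irreducible transition
matrix with stationary distribution $\pi$; in the applications it is $P_L$ or
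$P$. It acts on functions by $Kf(x)=\sum_yK(x,y)f(y)$. We write $(Y_s)$ for the
chain with matrix $K$, $\sigma_A$ for its hitting time of $A$, and
$\thit^K(\alpha)$ for its hitting parameter. The lazy chain makes the steps of
$X$ after independent waiting times of mean $2$, so
\begin{equation}\label{eq:lazy}
\thit^{P_L}(\alpha)=2\,\thit(\alpha).
\end{equation}

We need two short lemmas. The first holds for all chains.

\begin{lemma}\label{lem:markov}
Let $f:S\to[0,1]$, let $m\geq 0$ be an integer and let $\pi(A)\geq\alpha>0$.
Then for all $x$
\[
K^mf(x)\leq\max_{y\in A,\ 0\leq r\leq m}K^rf(y)+\frac{\thit^K(\alpha)}{m+1}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
By the strong Markov property at $\sigma=\sigma_A$,
\[
K^mf(x)=\E_x\big[(K^{m-\sigma}f)(Y_\sigma)\,\1(\sigma\leq m)\big]
+\E_x\big[f(Y_m)\,\1(\sigma>m)\big].
\]
The first term is at most the maximum in the statement. The second is at most
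$\P_x(\sigma\geq m+1)\leq\thit^K(\alpha)/(m+1)$, by Markov's inequality.
\end{proof}

The second lemma is the only use of reversibility in the proof of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:spectral}
If $P$ is reversible, $B\subseteq S$ and $f=P_L^t\1_B$, then
$\|P_Lf-f\|_1\leq 1/(t+1)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The operator $P_L$ is self-adjoint on $L^2(\pi)$ and its eigenvalues lie in
$[0,1]$. For $\lambda\in[0,1]$,
\begin{equation}\label{eq:scalar}
(t+1)\lambda^t(1-\lambda)\leq(1+\lambda+\dots+\lambda^t)(1-\lambda)\leq 1.
\end{equation}
Hence $\|P_Lf-f\|_1\leq\|P_L^t(I-P_L)\1_B\|_2\leq\|\1_B\|_2/(t+1)\leq 1/(t+1)$.
\end{proof}

\section{Proof of the equivalence}\label{sec:hitting}

We begin with the main estimate, in which $K$ need not be reversible.

\begin{proposition}\label{prop:key}
Let $0<\alpha<1/2$, let $f:S\to[0,1]$ and let $m\geq 0$ be an integer. Then for
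all $x,z$
\[
K^mf(x)-K^mf(z)\leq\frac{2\,\thit^K(\alpha)}{m+1}+\frac{m}{1-2\alpha}\,\|Kf-f\|_1.
\]
\end{proposition}

\begin{proof}[\textbf{Proof}]
Put $\eta=\thit^K(\alpha)/(m+1)$ and $\Delta=K^mf(x)-K^mf(z)-2\eta$. We may
assume that $\Delta>0$. Consider the sets
\begin{align*}
A&=\{y: K^rf(y)<K^mf(x)-\eta\ \text{ for all }0\leq r\leq m\},\\
A'&=\{y: K^rf(y)>K^mf(z)+\eta\ \text{ for all }0\leq r\leq m\}.
\end{align*}
If $\pi(A)\geq\alpha$, then Lemma~\ref{lem:markov} would give
$K^mf(x)<K^mf(x)$. Hence $\pi(A)<\alpha$. The same argument for $1-f$ and $z$
gives $\pi(A')<\alpha$.

For $y\notin A\cup A'$, the sequence $f(y),Kf(y),\dots,K^mf(y)$ has a term that
is at least $K^mf(x)-\eta$ and a term that is at most $K^mf(z)+\eta$. Therefore
\[
\sum_{r=0}^{m-1}\big|K^{r+1}f(y)-K^rf(y)\big|\geq\Delta
\]
on a set of measure at least $1-2\alpha$. Each summand is at most
$(K^r|Kf-f|)(y)$, whose mean under $\pi$ is $\|Kf-f\|_1$ by stationarity.
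Taking means, we get $(1-2\alpha)\Delta\leq m\|Kf-f\|_1$.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in Theorem~\ref{thm:main}}]
Apply Proposition~\ref{prop:key} to $K=P_L$ and $f=P_L^t\1_B$. By
\eqref{eq:lazy} and Lemma~\ref{lem:spectral},
\[
P_L^{t+m}(x,B)-P_L^{t+m}(z,B)\leq\frac{4\,\thit(\alpha)}{m+1}+\frac{m}{(1-2\alpha)(t+1)}.
\]
Averaging over $z$ according to $\pi$ and maximizing over $x$ and $B$ shows
that the right side bounds $d_L(t+m)$. For $m=\lfloor 32\,\thit(\alpha)\rfloor$
and $t=\lfloor 8m/(1-2\alpha)\rfloor$, each of its two terms is at most $1/8$.
Thus
\[
\tl\leq t+m\leq\frac{9m}{1-2\alpha}\leq\frac{288}{1-2\alpha}\,\thit(\alpha).\qedhere
\]
\end{proof}

The other direction holds for all chains. We state it for a random time, so
that it also applies to $\taver$.

\begin{lemma}\label{lem:lower}
Let $N$ be a non-negative integer random variable of finite mean $n$,
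independent of $X$, and let $R(x,y)=\P_x(X_N=y)$. If
$\|R(x,\cdot)-\pi\|_{\TV}\leq 1/4$ for all $x$, then
$\pi(A)\,\E_x[\tau_A]\leq 2n$ for all $x$ and all non-empty $A$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $h(x)=\E_x[\tau_A]$ and $H=\max h<\infty$. Ignoring the visits to $A$
before time $N$ gives $h\leq n+Rh$. The function $n+Rh-h$ is thus non-negative,
and its mean under $\pi$ is $n$. So it is at most $n/\pi(A)$ at some $y\in A$,
where $h(y)=0$. Since $0\leq h\leq H$ and
$\|R(x,\cdot)-R(y,\cdot)\|_{\TV}\leq 1/2$, for every $x$ we have
\[
h(x)\leq n+Rh(x)\leq n+Rh(y)+\frac H2\leq\frac{n}{\pi(A)}+\frac H2.
\]
Maximizing over $x$ gives $H\leq 2n/\pi(A)$.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in Theorem~\ref{thm:main}}]
Take $N\sim\mathrm{Bin}(\tl,1/2)$ in Lemma~\ref{lem:lower}. Then $R=P_L^{\tl}$
and $2n=\tl$, so $\pi(A)\,\E_x[\tau_A]\leq\tl$ for all $x$ and all non-empty
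$A$.
\end{proof}

\section{Sets of measure one half and averaging}\label{sec:further}

Before proving Theorem~\ref{thm:further}, we give a version of
Proposition~\ref{prop:key} for $\alpha=1/2$. As in~\cite{GKOP}, we hit two
large sets in succession.

\begin{proposition}\label{prop:half}
Let $f:S\to[0,1]$ and let $m\geq 0$ be an integer. Then for all $x,z$
\[
K^mf(x)-K^mf(z)\leq\frac{4\,\thit^K(1/2)}{m+1}+4m\,\|Kf-f\|_1.
\]
\end{proposition}

\begin{proof}[\textbf{Proof}]
Put $\eta=\thit^K(1/2)/(m+1)$ and $W=\sum_{s=0}^{m-1}K^s|Kf-f|$, so that
$\pi(W)=m\|Kf-f\|_1$. For a stopping time $\rho\leq m$, the Markov property
gives
\[
\E_y[f(Y_\rho)]=f(y)+\sum_{s=0}^{m-1}\E_y\big[(Kf-f)(Y_s)\,\1(s<\rho)\big].
\]
Hence the values of $\E_y[f(Y_\rho)]$ for two such stopping times differ by at
most $W(y)$.

Let $c\in[0,1]$ be a median of $f$, so that $\{f\leq c\}$ and $\{f\geq c\}$
both have measure at least $1/2$. For $\rho=\min(\sigma_{\{f\leq c\}},m)$,
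Markov's inequality gives $\E_y[f(Y_\rho)]\leq c+\eta$. Comparing $\rho$ with a
constant time $r$, we obtain
\[
K^rf(y)\leq c+\eta+W(y)\quad\text{for all $y$ and all }0\leq r\leq m.
\]
The set $A=\{W\leq 2\pi(W)\}$ has measure at least $1/2$, so
Lemma~\ref{lem:markov} yields
\[
K^mf(x)\leq c+2\eta+2\pi(W).
\]
The function $1-f$ has median $1-c$ and the same $W$. Hence also
$1-K^mf(z)\leq 1-c+2\eta+2\pi(W)$, and we add the two inequalities.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:further}}]
Write $T=\thit(1/2)$. Some state has measure at most $1/2$, and leaving it
takes at least one step, so $T\geq 1$. The lower bounds follow from
Lemma~\ref{lem:lower}, with $N\sim\mathrm{Bin}(\tl,1/2)$ and with $N$ uniform
on $\{\taver,\taver+1\}$ respectively.

Proposition~\ref{prop:half} with $K=P_L$ and $f=P_L^t\1_B$, together with
\eqref{eq:lazy} and Lemma~\ref{lem:spectral}, gives
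\[
d_L(t+m)\leq\frac{8T}{m+1}+\frac{4m}{t+1}.
\]
Choosing $m=\lfloor 64T\rfloor$ and $t=32m$, we get $\tl\leq 33m\leq 2112\,T$.

Now take $K=P$ and $f=\frac12(P^t+P^{t+1})\1_B$, so that
$Pf-f=\frac12P^t(P^2-I)\1_B$. Every eigenvalue $\lambda$ of $P$ lies in
$[-1,1]$, and by~\eqref{eq:scalar}
\[
\tfrac12|\lambda|^t(1-\lambda^2)\leq|\lambda|^t(1-|\lambda|)\leq\frac1{t+1}.
\]
As in Lemma~\ref{lem:spectral}, it follows that $\|Pf-f\|_1\leq 1/(t+1)$. By
Proposition~\ref{prop:half}, the distance in the definition of $\taver$ at time
$t+m$ is at most $4T/(m+1)+4m/(t+1)$. Choosing $m=\lfloor 32T\rfloor$ and
$t=32m$ gives $\taver\leq 1056\,T$, and hence $\taver+1\leq 1057\,T$.
\end{proof}

\section{Examples}

We close with two known examples, which show where the hypotheses enter the
proof.

\begin{example}[Without reversibility]
For any chain, $P_L^t(x,\cdot)$ is the law of $X$ at an independent
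$\mathrm{Bin}(t,1/2)$ time. The total variation distance between
$\mathrm{Bin}(t,1/2)$ and $\mathrm{Bin}(t+1,1/2)$ is
\[
\tfrac12\max_k\binom tk2^{-t}\leq\frac1{\sqrt{t+1}}.
\]
So Lemma~\ref{lem:spectral} holds for all chains with $1/\sqrt{t+1}$ in place
of $1/(t+1)$. Proposition~\ref{prop:half} with
$m=\lfloor 64\,\thit(1/2)\rfloor$ and $t=(32m)^2$ then gives
$\tl\leq C\,\thit(1/2)^2$ for a universal constant $C$. The square is attained
by the biased walk on the $n$-cycle \cite[Section~10]{PS}, for which
$\thit(1/2)$ is of order $n$ and $\tl$ is of order $n^2$.
\end{example}

\begin{example}[Beyond one half]
Let $S$ have two states, and let the chain switch between them with probability
$p>0$ at each step. For $\alpha>1/2$ the only set of measure at least $\alpha$
is $S$. Thus $\thit(\alpha)=0$, while $\tl\to\infty$ as $p\to 0$. If $f$ is the
indicator of one state, then the sets $A$ and $A'$ in the proof of
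Proposition~\ref{prop:key} can both have measure $1/2<\alpha$, and together
they cover $S$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Aldous}
D.~J. Aldous.
\newblock Some inequalities for reversible Markov chains.
\newblock {\em J. London Math. Soc. (2)}, 25:564--576, 1982.

\bibitem{BHP}
R.~Basu, J.~Hermon and Y.~Peres.
\newblock Characterization of cutoff for reversible Markov chains.
\newblock {\em Ann. Probab.}, 45:1448--1487, 2017. arXiv:1409.3250.

\bibitem{GKOP}
S.~Griffiths, R.~J. Kang, R.~I. Oliveira and V.~Patel.
\newblock Tight inequalities among set hitting times in Markov chains.
\newblock {\em Proc. Amer. Math. Soc.}, 142:3285--3298, 2014. arXiv:1209.0039.

\bibitem{Hermon}
J.~Hermon.
\newblock Relaxation times are stationary hitting times of large sets.
\newblock arXiv:2304.05878, 2023.

\bibitem{HP}
J.~Hermon and Y.~Peres.
\newblock The power of averaging at two consecutive time steps: proof of a
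mixing conjecture by Aldous and Fill.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:2030--2042, 2017.
arXiv:1508.04836.

\bibitem{Oliveira}
R.~I. Oliveira.
\newblock Mixing and hitting times for finite Markov chains.
\newblock {\em Electron. J. Probab.}, 17(70):1--12, 2012. arXiv:1108.1708.

\bibitem{PS}
Y.~Peres and P.~Sousi.
\newblock Mixing times are hitting times of large sets.
\newblock {\em J. Theoret. Probab.}, 28:488--519, 2015. arXiv:1108.0133.

\bibitem{Starr}
N.~Starr.
\newblock Operator limit theorems.
\newblock {\em Trans. Amer. Math. Soc.}, 121:90--115, 1966.

\bibitem{Stein}
E.~M. Stein.
\newblock On the maximal ergodic theorem.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 47:1894--1897, 1961.

\end{thebibliography}

\end{document}
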